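\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,mathrsfs,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rel}{\rightsquigarrow}
\newcommand{\KH}{\mathit{KH}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\cof}{cofib}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\RMod}{RMod}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\St}{St}
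\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\idx}{idx}
\DeclareMathOperator{\ev}{ev}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{ex}[thm]{Example}

\title{On the \textit{K}-theory of cubical colimits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the theorem of Land and Tamme on localizing invariants of pushouts of ring spectra to colimits over non-positively curved cube complexes of any finite dimension. The key result concerns an arbitrary action of a group on a finite-dimensional CAT(0) cube complex. The assembly map from the stabilizers is split injective for every finitary localizing invariant, and over a discrete base its cofibre is a retract of the defect of $\A^1$-invariance. In particular, the isomorphism conjecture for homotopy $K$-theory is inherited under such actions, as was known for trees. We also remove the tensorizer hypothesis from the description of the $\odot$-ring as a pushout.
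\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper studies localizing invariants on colimits of ring spectra whose shape is a non-positively curved cube complex. The simplest such shape is an interval, where the colimit is a pushout. For group rings of amalgamated products, Waldhausen \cite{Wa} proved that $K$-theory satisfies Mayer--Vietoris up to a split Nil-term. Bartels and L\"uck \cite{BL06} deduced that assembly in homotopy $K$-theory is an equivalence for every action on a tree. Land and Tamme \cite[Theorem A]{LT} treated all pushouts. Given a span $R'\leftarrow R\to S$ of algebras over an $\mathbb{E}_2$-ring $k$, they factor both maps through a $k$-algebra $\widetilde R$ with underlying module $R'\times_{S\otimes_RR'}S$, such that
\begin{equation}\label{eq:LT}
E(R'\amalg_RS)\simeq E(R')\oplus_{E(\widetilde R)}E(S)
\end{equation}
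for every $k$-localizing invariant $E$.

Burklund and Levy \cite{BuLe} gave conditions under which $R\to\widetilde R$ is a $K$-equivalence, and Kirstein and Kremer \cite{KK} applied \eqref{eq:LT} to mapping tori. All of these results are one-dimensional. One can cut a cube complex along an embedded hyperplane and iterate them. In general, however, hyperplanes cross themselves, and a group acting on a CAT(0) cube complex may fix a point in every tree on which it acts.

To state our results, let $\bar X$ be a connected, finite-dimensional, non-positively curved cube complex with universal cover $X$ and fundamental group $G$. A \emph{diagram of $k$-algebras on $\bar X$} is a contravariant functor $\sigma\mapsto A_\sigma$ on its category of cubes and face inclusions. For a convex subcomplex $Y\subseteq X$ put $A_Y=\colim_{\sigma\subseteq Y}A_\sigma$, and put $A_{\bar X}=A_X\rtimes G$. This is a pushout if $\bar X$ is an interval and an HNN extension if $\bar X$ is a loop. We want to determine
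\[
\Def(\bar X)=\cof\big(\colim_\sigma E(A_\sigma)\to E(A_{\bar X})\big).
\]
Throughout, $E$ is assumed to preserve filtered colimits, and $NE(R)$ denotes the fibre of $\ev_0\colon E(R[t])\to E(R)$.

\begin{introthm}\label{ThmA}
Let $A$ be any diagram of $k$-algebras on $\bar X$.
\begin{enumerate}
\item There is a decomposition
\[
\Def(\bar X)\simeq\big(\colim_P\Def(P)\big)_{hG}\oplus\Nil ,
\]
where $P$ runs through the finite convex subcomplexes of $X$. If $k$ is discrete, then $\Nil$ is a retract of $NE(A_{\bar X})$.
\item If a hyperplane $H$ cuts a finite CAT(0) cube complex $P$ into $P^+$ and $P^-$, then for any diagram on $P$ there is a fibre sequence
\[
\Def(P^+)\oplus_{\Def(H)}\Def(P^-)\to\Def(P)\to\Sigma\cof\big(E(A_H)\to E(\widetilde{A_H})\big).
\]
Here $\widetilde{A_H}$ is the algebra in \eqref{eq:LT} for the span $A_{P^+}\leftarrow A_H\to A_{P^-}$.
\end{enumerate}
\end{introthm}

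The recursion in (2) ends at points, where $\Def$ vanishes. So, up to a split Nil-term, the failure of $E$ to preserve a cubical colimit is built from the correction terms of Land and Tamme. For an interval this is their theorem. Part (2) is an application of that theorem, and the new content is part (1). It is a special case of our main result, in which the action need not be free.

For a $k$-linear category $\cC$ with $G$-action, let $E^G(-;\cC)$ be the $G$-homology theory with value $E(\cC_{hL})$ on $G/L$. If $\cC=\Perf(R)$ with trivial action, this value is $E(R[L])$.

\begin{introthm}\label{ThmB}
Let a group $G$ act by cubical automorphisms on a finite-dimensional CAT(0) cube complex $X$. Then the assembly map $E^G(X;\cC)\to E(\cC_{hG})$ has a retraction which is natural in $\cC$, so that
\[
E(\cC_{hG})\simeq E^G(X;\cC)\oplus\Nil E(G,X;\cC).
\]
If $k$ is discrete, then $\Nil E(G,X;\cC)$ is a retract of $NE(\cC_{hG})$. In particular, it vanishes if $E$ is $\A^1$-invariant.
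\end{introthm}

The stabilizers are arbitrary, the action need not be cocompact, and $X$ need not be locally finite. For the proof we construct an operator $\gamma$ which is invertible on the source of the assembly map, nilpotent on its cofibre, and $\A^1$-homotopic to the identity.

This strategy comes from operator $K$-theory. The operator is modelled on Kasparov's $\gamma$-element \cite{Ka}, in the form given by Julg and Valette for trees \cite{JV}. The homotopy is modelled on the deformation of Pytlik and Szwarc \cite{PS}. Brodzki, Guentner and Higson \cite{BGH} extended both to cube complexes of bounded geometry, and with Nishikawa they used them to reprove the Baum--Connes conjecture for proper cocompact actions \cite{BGHN}. We borrow their pairing of cubes and their form of cocycle. Their analytic estimates are replaced here by finite filtrations of categories.

Land and Tamme derive \eqref{eq:LT} from a theorem which we also strengthen. A \emph{Milnor context} $(A',B,M)$ consists of two $k$-algebras and a pointed $(B,A')$-bimodule. They attach to it algebras $A$ and $A'\odot_A^MB$ with $E(A'\odot_A^MB)\simeq E(A')\oplus_{E(A)}E(B)$. Their main theorem \cite[Theorem B]{LT} identifies the $\odot$-ring with $A'\amalg_{A_0}B$ when $M\simeq B\otimes_{A_0}A'$. Such a \emph{tensorizer} $A_0$ need not exist, and it is also assumed in He's version for dualizable categories \cite[Theorem 5.31]{He}.

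\begin{introthm}\label{ThmC}
Let $(A',B,M)$ be any Milnor context and put $C=A'\amalg B$. Then
\[
A'\odot_A^MB\simeq C\amalg_{T_C(C\otimes_kC)}T_C(C\otimes_BM\otimes_{A'}C),
\]
where the maps out of $T_C(C\otimes_kC)$ are given by multiplication and by the base point. Thus a map from the $\odot$-ring to a $k$-algebra $R$ consists of algebra maps $A'\to R\leftarrow B$ and a map of pointed bimodules $M\to R$.
\end{introthm}

For ordinary rings, the universal ring with this property was studied by Sheiham \cite{Sh}; see also Chen and Xi \cite{CX}. The proof of Theorem~\ref{ThmC} is short and independent of the rest of the paper.

\subsection*{Applications}
Say that $G$ satisfies the \emph{$\KH$-isomorphism conjecture} for a $\Z$-linear $G$-category $\cC$ if $\KH^G(\underline EG;\cC)\to\KH(\cC_{hG})$ is an equivalence. For trees and ring coefficients, the following is the inheritance theorem of \cite{BL06}.

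\begin{introthm}\label{ThmD}
Let $G$ act on a finite-dimensional CAT(0) cube complex. If the stabilizer of every point satisfies the $\KH$-isomorphism conjecture for $\cC$, then so does $G$.
\end{introthm}

\begin{introthm}\label{ThmE}
Let $G$ act on a finite-dimensional CAT(0) cube complex $X$.
\begin{enumerate}
\item For a discrete ring $R$, the map $K^G(X;R)\to K(R[G])$ is an equivalence after inverting a prime $p$ which is nilpotent in $R$. It is an equivalence modulo $n$ if $n$ is invertible in $R$.
\item If the stabilizers are finite, then $E^G(\underline EG;\cC)\to E(\cC_{hG})$ is split injective for all $E$ and $\cC$.
\end{enumerate}
\end{introthm}

For proper cocompact actions, the full Farrell--Jones conjecture in $K$-theory is known \cite{BL12,Weg}. For $E=K$, part (2) also overlaps with the injectivity theorems of coarse geometry \cite{Kas,BCKW}. These use that $K$-theory preserves infinite products, which we do not need.

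Two limitations remain. Finite dimensionality is essential to our proof. Also, we do not show that the $K$-theoretic Nil-term vanishes when the group rings of the stabilizers are regular, as it does for trees.

\subsection*{Conventions}
Categories called $k$-linear are small, stable and idempotent complete. Localizing invariants take values in a cocomplete stable $\infty$-category. A \emph{$G$-category} is a $k$-linear category with $G$-action, and $\cC[t]=\cC\otimes\Perf(\mathbb{S}[t])$.

An \emph{invariant of $G$-categories} is a functor $\Psi$ to such a target which preserves filtered colimits and sends exact sequences to fibre sequences. An example is $\cC\mapsto E(\cC_{hG})$. Indeed, $(-)_{hG}$ preserves colimits. It also preserves full faithfulness, since $\cC_{hG}$ is generated by the objects of $\cC$, with mapping spectra $\bigoplus_g\mathrm{map}(x,gy)$.

For an $\mathbb{S}$-linear $G$-category $\cD$ we write $\Psi[\cD]=\Psi(\cD\otimes-)$. This is again an invariant, and exact sequences in $\cD$ give fibre sequences of invariants. For $L\subseteq G$ put $\Psi_L=\Psi\circ\ind_L^G$. The projection formula gives
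\begin{equation}\label{eq:proj}
\Psi[\ind_L^G\cD]\simeq\Psi_L[\cD]\circ\res^G_L .
\end{equation}
Finally, $\one=\Perf(\mathbb{S})$ with trivial action.

\section{The $\gamma$-operator for cube complexes}

In this section $G$ acts on a CAT(0) cube complex $X$ of dimension $d<\infty$. We assume the following.
\begin{enumerate}
\item[(a)] Each hyperplane has a preferred \emph{positive} side, and $G$ preserves these.
\item[(b)] There is a $G$-invariant function $X^0\to\{\pm1\}$ with opposite values on adjacent vertices.
\end{enumerate}
Both conditions hold after cubical subdivision. The new vertices are the old cubes, so one can orient each edge towards the larger cube and use the parity of the dimension. By (a), the stabilizer of a point fixes a vertex, namely the most positive vertex of the smallest cube containing the point.

\subsection{Complements on cube complexes}
We use the following standard facts \cite{Sa,Ro}.
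\begin{itemize}
\item Two hyperplanes cross if and only if all four intersections of their half-spaces are non-empty.
\item Pairwise crossing hyperplanes meet in a cube. If they are all adjacent to a vertex, they span a unique cube at that vertex.
\item Half-spaces are convex, and the carrier of a hyperplane $H$ is a convex subcomplex $H\times[0,1]$.
\item Finite sets have finite convex hulls. Finitely many pairwise intersecting convex subcomplexes have a common vertex (Helly's property).
\item A vertex $o$ has a \emph{gate} in each convex subcomplex $Y$. This is a vertex of $Y$ lying on an edge geodesic from $o$ to any given vertex of $Y$.
\end{itemize}

A \emph{clique} is a possibly empty set of pairwise crossing hyperplanes. It has at most $d$ elements. Let $\sW$ be the set of cliques, and let $\dir\sigma\in\sW$ consist of the hyperplanes crossing the cube $\sigma$. We call $H$ \emph{adjacent} to $\sigma$ if $\sigma$ is a face of a cube with directions $\dir\sigma\sqcup\{H\}$.

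For vertices $o$ and $x$, let $S_o(x)$ be the set of hyperplanes which are adjacent to $x$ and separate it from $o$. For a cube $\sigma$ put $W_o(\sigma)=S_o(x)$, where $x$ is the vertex of $\sigma$ farthest from $o$. The first two parts of the next lemma are known \cite{AOS,BGH}.

\begin{lemma}\label{lem:coord}
Let $o$ be a vertex.
\begin{enumerate}
\item The map $S_o$ is a bijection $X^0\to\sW$.
\item The map $\sigma\mapsto(\dir\sigma,W_o(\sigma))$ is a bijection from cubes to pairs of cliques $U\subseteq W$. The set $W_o(\sigma)\setminus\dir\sigma$ consists of the hyperplanes which are adjacent to $\sigma$ and separate it from $o$.
\item Let $o'$ be the neighbour of $o$ across $H$. If $H\notin\dir\sigma$ and $W_o(\sigma)\cup\{H\}$ is a clique, then $W_{o'}(\sigma)$ arises from $W_o(\sigma)$ by adding or removing $H$. Otherwise $W_{o'}(\sigma)=W_o(\sigma)$.
\end{enumerate}
\end{lemma}

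\begin{proof}
(1) Two elements of $S_o(x)$ cross, because $x$, its two neighbours across them, and $o$ lie in four different quadrants.

Given a clique $W$, let $Z$ be the intersection of those half-spaces of the $H\in W$ which miss $o$. A cube with directions $W$ has a vertex $z\in Z$. Let $x$ be the gate of $o$ in $Z$. A geodesic from $o$ to $z$ through $x$ crosses each $H\in W$ before reaching $x$. As carriers are convex, $W\subseteq S_o(x)$. An element of $S_o(x)\setminus W$ would give a vertex of $Z$ closer to $o$, so $S_o(x)=W$. If $y\in Z$ is different from $x$, the first edge of a geodesic from $y$ to $x$ gives an element of $S_o(y)\setminus W$. So $x$ is the only preimage of $W$.

(2) The cubes with farthest vertex $x$ are those spanned at $x$ by subsets of $S_o(x)$. They are faces of the cube spanned by $S_o(x)$, and a hyperplane adjacent to such a cube is adjacent to $x$. Both claims follow.

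(3) By (2), the two sets agree unless $H$ is adjacent to $\sigma$. In that case they differ exactly by $H$, and the stated condition holds. Conversely, suppose that the condition holds but $H$ is not adjacent to $\sigma$. Then $H\notin W=W_o(\sigma)$. Let $\tau\neq\sigma$ have coordinates $(\dir\sigma,W\cup\{H\})$ with respect to $o$. Since $H$ is adjacent to $\tau$, both $\sigma$ and $\tau$ have coordinates $(\dir\sigma,W)$ with respect to $o'$. This contradicts (2).
\end{proof}

\subsection{Systems of sets}
Let $\St$ be the left adjoint of the forgetful functor from idempotent complete stable $\infty$-categories to $\infty$-categories with finite coproducts. Both sides are semiadditive, so $\St$ preserves finite products. Let $\cA$ be the category of finite sets, or of finitely generated free modules over $\Z$ or $\Z[t]$. Then $\St(\cA)$ is $\one$, $\Perf(\Z)$ or $\Perf(\Z[t])$, respectively.

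A \emph{matrix} from a set $I$ to a set $J$ is a relation $i\rel j$ under which each $j$ is related to only finitely many $i$. It induces the functor
\[
\cA^I\to\cA^J,\qquad(M_i)_i\mapsto\Big(\coprod_{i\rel j}M_i\Big)_j .
\]
We compose matrices only when any two elements are joined through at most one intermediate element. Then the composite relation induces the composite functor. This condition is part of every assertion that a diagram of matrices commutes. Viewed as a span of sets, a relation has no non-trivial automorphisms. So commutative diagrams of matrices lift uniquely to coherent diagrams of spans, and these give coherent diagrams of categories.

Fix a non-empty $G$-invariant set $\I$ of non-empty finite convex subcomplexes of $X$ which is directed under inclusion. For $P\in\I$, let $F_P$ be the finite set of hyperplanes crossing $P$. Every other hyperplane has all of $P$ on one side.

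\begin{dfn}
A \emph{system} $\bI$ is a $G$-equivariant diagram $P\mapsto I_P$ of sets and matrices, indexed by $\I$. It defines an $\mathbb{S}$-linear $G$-category
\[
|\bI|_\cA=\colim_{P\in\I}\St(\cA^{I_P}).
\]
We write $\Psi[\bI]_\cA$ for $\Psi[|\bI|_\cA]$, and omit $\cA$ if it is the category of finite sets. A \emph{subsystem} is an equivariant family of subsets $I'_P\subseteq I_P$ such that $i\in I'_P$ and $i\rel j$ imply $j\in I'_{P'}$. The complements, with the restricted matrices, form the \emph{quotient system}.
\end{dfn}

A subsystem $\bI'$ gives an exact sequence $|\bI'|_\cA\to|\bI|_\cA\to|\bI/\bI'|_\cA$. Indeed, it is a filtered colimit of sequences each of which comes from a product decomposition.

A \emph{labelling} of a system assigns to each $i\in I_P$ a non-empty clique $\lambda(i)\subseteq F_P$, equivariantly, such that $i\rel j$ implies $\lambda(i)\subseteq\lambda(j)$.

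\begin{lemma}\label{lem:label}
A labelled system has a filtration with at most $d$ graded pieces. The category of each piece is a direct sum of categories induced from stabilizers $G_T$ of non-empty cliques $T$, each contained in some $F_P$.
\end{lemma}

\begin{proof}
Filter by the subsystems $\{|\lambda|\geq r\}$. In a graded piece, the transition matrices preserve the label, and only finitely many labels occur at each $P$. So its category is a direct sum $\bigoplus_T\cD_T$ whose summands are permuted by $G$. This is the sum of the $\ind_{G_T}^G\cD_T$ over a set of orbit representatives.
\end{proof}

\subsection{The construction of $\gamma$}
We write $*$, $\bV$ and $\bW$ for the constant systems on a point, on $X^0$ and on $\sW$. Thus $|*|_\cA=\St(\cA)$.

\begin{construction}
The system $\bR$ has $R_P=\sW$. For $P\subseteq P'$ its transition matrix is
\[
W\rel V\iff V\subseteq W\subseteq V\cup(F_{P'}\setminus F_P).
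\]
The map $\iota\colon\bW\to\bR$ is given at $P$ by
\[
W\rel V\iff V\subseteq W\subseteq V\cup F_P .
\]
These matrices compose as required, because the hyperplanes which can be deleted in two successive steps form disjoint sets.
\end{construction}

\begin{prop}\label{prop:index}
For every invariant $\Psi$, the map $\iota\colon\Psi[\bW]_\cA\to\Psi[\bR]_\cA$ is an equivalence.
\end{prop}

\begin{proof}
Both systems have the finite filtration by the subsystems $\{|W|\leq j\}$, and $\iota$ preserves it. Both $j$th graded pieces are the constant system on the cliques of size $j$, and $\iota$ induces the identity.
\end{proof}

Inverting $\iota$ and projecting to the empty clique gives a map
\[
\idx\colon\Psi[\bR]_\cA\longrightarrow\Psi[*]_\cA ,
\]
which is natural in $\Psi$ and $\cA$.

\begin{construction}
The system $\bD$ has $D_P=\{\sigma:\dir\sigma\subseteq F_P\}$. For $P\subseteq P'$, each $\sigma'\in D_{P'}$ is related to exactly one $\sigma\in D_P$. This is the face of $\sigma'$ with directions $\dir\sigma'\cap F_P$ which is separated from $P$ by all other hyperplanes of $\dir\sigma'$.

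Relating the point to every cube gives a map $c\colon*\to\bD$. For $\sigma\in D_P$ put
\[
w_P(\sigma)=\dir\sigma\cup(W_o(\sigma)\setminus F_P).
\]
By Lemma~\ref{lem:coord}(2), this does not depend on the vertex $o\in P$.
\end{construction}

\begin{lemma}\label{lem:w}
The relations $\sigma\rel w_P(\sigma)$ define a map $w\colon\bD\to\bR$. For $o\in P$, the map $W_o$ is a bijection from $w_P^{-1}(V)$ to $\{W\in\sW:V\subseteq W\subseteq V\cup F_P\}$.
\end{lemma}

\begin{proof}
Use the coordinates of Lemma~\ref{lem:coord}(2) with respect to $o$. We have $w_P(U,W)=V$ if and only if $U=V\cap F_P$ and $W\setminus F_P=V\setminus F_P$. This gives the bijection, and shows that the fibres are finite.

The transition matrix of $\bD$ relates $(U,W)$ to the cubes $(U\cup U_1,W)$ with $U_1\subseteq W\cap(F_{P'}\setminus F_P)$. Under $w_{P'}$ these go to the distinct cliques $U\cup U_1\cup(W\setminus F_{P'})$. These are exactly the cliques to which $w_P(U,W)$ is related in $\bR$.
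\end{proof}

\begin{dfn}
For an invariant $\Psi$ of $G$-categories, $\gamma=\gamma_\Psi$ is the composite
\[
\Psi=\Psi[*]\xrightarrow{\ c\ }\Psi[\bD]\xrightarrow{\ w\ }\Psi[\bR]\xrightarrow{\idx}\Psi .
\]
\end{dfn}

\begin{lemma}\label{lem:formal}
\begin{enumerate}
\item The map $\gamma_\Psi$ is natural in $\Psi$ and independent of $\I$.
\item For an invariant $\Theta$ of $L$-categories, where $L\subseteq G$, we have $\gamma_{\Theta\circ\res}\simeq\gamma_\Theta\circ\res$.
\item If $G$ fixes a vertex, then $\gamma$ is homotopic to the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
Naturality and (2) are clear from the construction. Include $\I$ into the set of all finite convex subcomplexes. The induced functors commute with $c$, $w$ and $\iota$, and they are equivalences for constant systems. So $\gamma$ does not depend on $\I$.

For (3), let $\I$ consist of the fixed vertex $o$. Then $\iota$ is the identity and $w$ is the bijection $S_o$. So $wc$ is the constant family, whose component at the empty clique is the identity.
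\end{proof}

\subsection{Nilpotence of $\gamma$}
Call an invariant $\Psi$ \emph{acyclic} if $\Psi_L=0$ for every subgroup $L$ which fixes a vertex.

\begin{prop}\label{prop:nilpotent}
There is a number $N$, depending only on $d$, such that $\gamma^N\simeq0$ on every acyclic invariant.
\end{prop}

To prove this we approximate $\bD$ by a system on which the index is easy to compute. Put $S_P(x)=S_o(x)\setminus F_P$ for any vertex $o\in P$. By Lemma~\ref{lem:coord}(1) and the gate property, this set is empty exactly when $x\in P$.

\begin{construction}
Let $B_P$ be the set of pairs $(x,W)$, where $W$ is a clique of hyperplanes adjacent to the vertex $x$ and $W\setminus F_P=S_P(x)$. With the inclusions $B_P\subseteq B_{P'}$, these sets form a system $\bB$. It is the disjoint union of the systems $\bB^j$ on which $|W|=j$. Define $\pi\colon\bB\to\bW$ and $e\colon\bB\to\bD$ by
\[
\pi\colon(x,W)\rel W,\qquad e\colon(x,W)\rel\sigma\iff x\in\sigma\text{ and }\dir\sigma\subseteq W .
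\]
\end{construction}

\begin{lemma}\label{lem:square}
Both $\pi$ and $e$ are maps of systems, and $we=\iota\pi$.
\end{lemma}

\begin{proof}
Given $W$, the inclusion $S_o(x)\subseteq W\cup F_P$ leaves finitely many choices for $x$. Given $\sigma$, there are finitely many $x\in\sigma$, and $W\subseteq S_P(x)\cup F_P$. So both relations are matrices. Clearly $\pi$ commutes with the transitions.

Let $(x,W)\in B_P$, and let $\sigma'\in D_{P'}$ have associated face $\sigma\in D_P$. Suppose $x\in\sigma'$. A hyperplane in $\dir\sigma'\setminus F_P$ lies in $W$ if and only if it separates $x$ from $P$. So all these hyperplanes lie in $W$ if and only if $x\in\sigma$. Hence $(x,W)\rel\sigma'$ if and only if $(x,W)\rel\sigma$, and $e$ is a map of systems.

Finally, $e$ relates $(x,W)$ to one cube $\sigma$ for each subset $U\subseteq W\cap F_P$, namely the cube spanned by $U$ at $x$. Since $W$ spans a cube at $x$, every element of $S_P(x)$ is adjacent to $\sigma$. Lemma~\ref{lem:coord}(2) gives $w_P(\sigma)=U\cup(W\setminus F_P)$. These are exactly the cliques to which $\iota$ relates $W$.
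\end{proof}

\begin{lemma}\label{lem:cofibre}
The cofibre of $e\colon\Psi[\bB]\to\Psi[\bD]$ is an iterated extension of shifts of at most $d+1$ invariants $\Psi[\bI]$ with $\bI$ a labelled system.
\end{lemma}

\begin{proof}
The cubes of positive dimension form a subsystem of $\bD$, labelled by $\dir\sigma$. The quotient is $q\colon\bD\to\bV$. This accounts for one labelled system, and it remains to treat $qe\colon(x,W)\rel x$.

Filter $\bB$ by $\{|W|\leq j\}$ and $\bV$ by $\{x:|S_P(x)|\leq j\}$, for $0\leq j\leq d$. The map $qe$ preserves these filtrations. On the $j$th graded pieces, $(x,W)\in\bB^j$ is related to $x$ exactly when $W=S_P(x)$, that is, when $W\cap F_P=\emptyset$. Every $x$ with $|S_P(x)|=j$ arises from a unique such pair. So the graded map is the quotient of $\bB^j$ by the subsystem $\{W\cap F_P\neq\emptyset\}$. This subsystem is labelled by $W\cap F_P$, and it is empty for $j=0$.
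\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nilpotent}]
Put $N_0=1$ and $N_n=1+d(d+1)N_{n-1}$. We prove the following by induction on $n$, for all groups acting on $X$ subject to (a) and (b). Suppose that $G$ preserves a non-empty convex subcomplex $Y$ such that every clique of hyperplanes crossing $Y$ has at most $n$ elements. Then $\gamma^{N_n}\simeq0$ on every acyclic $\Psi$. The case $Y=X$, $n=d$ is the proposition.

If $n=0$, then $Y$ is a vertex and $\Psi=0$. For $n>0$, let $\I$ consist of the finite convex subcomplexes of $Y$.

Let $T$ be a non-empty clique of hyperplanes crossing $Y$. Let $Y_T$ be the intersection of $Y$ with the positive ends $H\times\{1\}$ of the carriers of all $H\in T$. It is convex and $G_T$-invariant, and it is non-empty by Helly's property. A hyperplane crossing $Y_T$ crosses $Y$ and all members of $T$. So cliques of such hyperplanes have at most $n-1$ elements.

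For any $G_T$-category $\cD$, the invariant $\Psi_{G_T}[\cD]$ is acyclic by the projection formula. By induction, \eqref{eq:proj} and Lemma~\ref{lem:formal}(2), the map $\gamma^{N_{n-1}}$ vanishes on $\Psi[\ind_{G_T}^G\cD]$. It then vanishes on direct sums of such invariants. If $\gamma^a$ and $\gamma^b$ vanish on the outer terms of a fibre sequence, then $\gamma^{a+b}$ vanishes on the middle term. So Lemmas~\ref{lem:label} and \ref{lem:cofibre} show that $\gamma^{N_n-1}$ vanishes on
\[
\Xi=\cof(\Psi[\bB]\to\Psi[\bD]).
\]

By Lemma~\ref{lem:square}, $\idx\circ w\circ e$ is $\pi$ followed by the projection to the empty clique. It therefore factors through $\Psi[\bB^0]$. Now $B^0_P$ is the set of vertices of $P$, so $|\bB^0|=\bigoplus_{x\in Y^0}\one$. This is a sum of categories induced from vertex stabilizers, so $\Psi[\bB^0]=0$. Hence $\gamma$ factors as $\Psi\xrightarrow{u}\Xi\xrightarrow{v}\Psi$. By naturality,
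\[
\gamma_\Psi^{N_n}\simeq v\circ u\circ\gamma_\Psi^{N_n-1}\simeq v\circ\gamma_\Xi^{N_n-1}\circ u\simeq0 .\qedhere
\]
\end{proof}

\subsection{A homotopy from $\gamma$ to the identity}

\begin{prop}\label{prop:homotopy}
Let $k$ be discrete. For every invariant $\Psi$ there is a natural map $h\colon\Psi(\cC)\to\Psi(\cC[t])$ with $\ev_0h\simeq\gamma$ and $\ev_1h\simeq\mathrm{id}$.
\end{prop}

\begin{proof}
Let $\cA$ be the category of finitely generated free $\Z[t]$-modules. We construct an invariant object of $|\bR|_\cA$ from the matrix
\[
m=\begin{pmatrix}-t&1-t^2\\1-t^2&2t-t^3\end{pmatrix}.
\]
It satisfies
\[
\det m=-1,\qquad m(0)=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad m(1)=\begin{pmatrix}-1&0\\0&1\end{pmatrix}.
\]

Let $M_P\in\cA^{\sW}$ be the image of the constant family $\Z[t]$ under $\iota$ at $P$. Its component $(M_P)_V$ has a basis $e_W$ indexed by the cliques with $V\subseteq W\subseteq V\cup F_P$. For $H\in F_P$ define an automorphism $m_H$ of $M_P$ as follows. If $H\in V$, it is the identity of $(M_P)_V$. If $H\notin V$, it acts by $m$ on each pair of basis vectors $(e_W,e_{W\sqcup\{H\}})$ and fixes all other basis vectors.

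If $H$ and $H'$ cross, then $m_H$ and $m_{H'}$ commute. To see this we may assume $H,H'\notin V$. Group the basis vectors according to $W_0=W\setminus\{H,H'\}$. If $W_0\cup\{H\}$ and $W_0\cup\{H'\}$ are both cliques, then so is their union, and the two maps act on the block as $m\otimes1$ and $1\otimes m$. Otherwise one of them is the identity on the block.

Let $Z_P$ consist of the families $(v_o)_{o\in P^0}$ in $M_P$ such that $v_{o'}=m_Hv_o$ whenever $o'$ is the neighbour of $o$ on the positive side of $H$. The complex $P$ is simply connected, and the monodromy around each square is trivial. So evaluation at any vertex is an isomorphism $Z_P\cong M_P$.

The transition functor of $\bR$ sends $M_P$ to $M_{P'}$. It sends $m_H$ to $m_H$ for $H\in F_P$, because it deletes only hyperplanes outside $F_P$. Restriction of families therefore identifies $Z_{P'}$ with the image of $Z_P$. By (a), the formula $(gv)_{go}=gv_o$ defines isomorphisms $gZ_P\cong Z_{gP}$. These identifications are compatible with composition and with one another. They define an equivariant functor $Z\colon\one\to|\bR|_\cA$. Let $h$ be the composite
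\[
\Psi(\cC)\xrightarrow{\ Z\ }\Psi[\bR]_\cA(\cC)\xrightarrow{\idx}\Psi(\Perf(\Z[t])\otimes\cC)\longrightarrow\Psi(\cC[t]),
\]
where the last map uses the $\Z$-linear structure of $\cC$. As $\idx$ is natural in $\cA$, we can compute $\ev_0h$ and $\ev_1h$ by specializing $Z$.

Let $t=0$. By Lemma~\ref{lem:w}, the assignment $b_o(\sigma)=e_{W_o(\sigma)}$ identifies the free module on $w_P^{-1}(V)$ with $(M_P)_V$. For $\sigma\in w_P^{-1}(V)$ and $H\in F_P$, we have $H\in\dir\sigma$ if and only if $H\in V$. Thus Lemma~\ref{lem:coord}(3) says that $b_{o'}=m_Hb_o$. The family $(b_o)_o$ is equivariant, and it commutes with the transitions since these preserve $W_o$. So it identifies the linearization of $wc$ with $Z|_{t=0}$. This gives $\ev_0h\simeq\gamma$.

Let $t=1$. Then $m_He_W=\epsilon_H(W)e_W$, where $\epsilon_H(W)=-1$ if $H\notin W$ and $W\cup\{H\}$ is a clique, and $\epsilon_H(W)=1$ otherwise. This formula holds in every component and does not involve $V$. So $Z|_{t=1}=\iota(Z')$, where $Z'_W$ is the module of families of integers with $v_{o'}=\epsilon_H(W)v_o$. Its index is given by $Z'_\emptyset$, the module of families with $v_{o'}=-v_o$ along every edge. By (b) this is $\Z$ with trivial action. Hence $\ev_1h\simeq\mathrm{id}$.
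\end{proof}

\section{Proof of Theorems~\ref{ThmA}, \ref{ThmB} \& \ref{ThmC}}

\subsection{The assembly map}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
Subdividing $X$ does not change the assembly map, so we may assume (a) and (b). Put $\Phi(\cC)=E(\cC_{hG})$ and $\Phi^X(\cC)=E^G(X;\cC)$. Consider the fibre sequence of invariants
\[
\Phi^X\longrightarrow\Phi\longrightarrow Q\xrightarrow{\ \partial\ }\Sigma\Phi^X .
\]

The invariant $\Phi^X$ is a colimit of invariants $\Phi_L\circ\res^G_L$, where each $L$ fixes a point of $X$ and hence a vertex. By Lemma~\ref{lem:formal}, $\gamma$ is an equivalence on each of these, and so on $\Phi^X$.

For an $L$-category $\cD$ we have $E^G(-;\ind_L^G\cD)\simeq E^L(-;\cD)$. Indeed, both sides preserve colimits, and both send a $G$-set $I$ to $E((\bigoplus_I\cD)_{hL})$. If $L$ fixes a vertex, then $X$ is $L$-equivariantly contractible along geodesics, so $Q_L=0$. Thus $Q$ is acyclic, and $\gamma_Q^N\simeq0$ by Proposition~\ref{prop:nilpotent}.

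Naturality gives $\gamma^N\partial\simeq\partial\gamma^N\simeq0$. As $\gamma$ is invertible on $\Sigma\Phi^X$, we get $\partial\simeq0$. So the sequence splits as a sequence of functors, with $\Nil E(G,X;\cC)=Q(\cC)$.

Now let $k$ be discrete, and let $i\colon\cC\to\cC[t]$ be the inclusion. With $h$ as in Proposition~\ref{prop:homotopy}, the map $h-i\ev_0h$ lifts to the fibre of $\ev_0$, which is $NE(\cC_{hG})$. Its composite with $\ev_1$ is $1-\gamma_\Phi$. For a section $Q\to\Phi$, the composite
\[
Q(\cC)\longrightarrow\Phi(\cC)\xrightarrow{1-\gamma}\Phi(\cC)\longrightarrow Q(\cC)
\]
therefore factors through $NE(\cC_{hG})$. This composite is $1-\gamma_Q$, which is invertible because $\gamma_Q$ is nilpotent. So $Q(\cC)$ is a retract of $NE(\cC_{hG})$.
\end{proof}

\subsection{Diagrams on cube complexes}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
(1) The group $G$ acts freely on $X$ and on its poset of cubes, and the quotient of this poset is the category of cubes of $\bar X$. So the map defining $\Def(\bar X)$ factors as
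\[
\big(\colim_{\sigma\subseteq X}E(A_\sigma)\big)_{hG}\longrightarrow E(A_X)_{hG}\longrightarrow E(A_X\rtimes G).
\]
Since $X$ is free and contractible, the second map is the assembly map of Theorem~\ref{ThmB} for $\cC=\Perf(A_X)$. It is the inclusion of a direct summand, with complement $\Nil$ as described. The first map has cofibre $\Def(X)_{hG}$. Finally, $\Def(X)\simeq\colim_P\Def(P)$, because $X$ is the directed union of the $P$ and $E$ preserves filtered colimits.

(2) A cube of $P$ lies in $P^+$, lies in $P^-$, or is crossed by $H$. The cubes of the last kind form the poset of cubes of $H$, and each has a largest face in $P^+$ and a largest face in $P^-$. So the opposite of the poset of cubes of $P$ is a cocartesian fibration over $\bullet\leftarrow\bullet\to\bullet$. Any colimit over it is the pushout of the colimits over the three fibres.

Apply this to $A_\sigma$ and to $E(A_\sigma)$. We obtain $A_P\simeq A_{P^+}\amalg_{A_H}A_{P^-}$ and a factorization
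\[
\colim_{\sigma\subseteq P}E(A_\sigma)\longrightarrow E(A_{P^+})\oplus_{E(A_H)}E(A_{P^-})\longrightarrow E(A_P).
\]
The first map has cofibre $\Def(P^+)\oplus_{\Def(H)}\Def(P^-)$. By \eqref{eq:LT}, the second has cofibre $\Sigma\cof(E(A_H)\to E(\widetilde{A_H}))$.
\end{proof}

\subsection{The $\odot$-ring without a tensorizer}
We recall the definition from \cite[\S2.2]{LT}. Consider the category of triples $(N',N,f)$ with $N'\in\RMod(A')$, $N\in\RMod(B)$ and $f\colon N'\to N\otimes_BM$ an $A'$-linear map. The base point $m$ of $M$ gives an object $\Lambda=(A',B,m)$. Then $\RMod(A'\odot_A^MB)$ is the quotient by the localizing subcategory generated by $\Lambda$. The rank one free module is the image of $(0,B,0)$, or equivalently of $\Omega(A',0,0)$.

\begin{proof}[Proof of Theorem~\ref{ThmC}]
Let $U$ be the pushout in the statement. By the universal property of tensor algebras, a map $U\to R$ consists of algebra maps $A'\to R\leftarrow B$ and a map of pointed bimodules $M\to R$. It remains to identify $U$ with the $\odot$-ring.

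Replace $f$ by its cofibre $a\colon N\otimes_BM\to N''$. The mapping spectrum from $\Lambda$ to $(N',N,f)$ is $N'\times_{N\otimes_BM}N$. This is the fibre of
\[
N\xrightarrow{\ m\ }N\otimes_BM\xrightarrow{\ a\ }N'' .
\]
The quotient category is the right orthogonal of $\Lambda$. So it is the category $\cQ$ of triples $(N'',N,a)$ for which this composite is an equivalence. The functors of restriction to $A'$ and to $B$ are $N''$ and $N$. Sending a right $U$-module $N$ to $(N,N,N\otimes_BM\to N)$ defines a $k$-linear functor $\RMod(U)\to\cQ$ which commutes with both restrictions.

Let $N\in\Fun(\Delta^n,\Mod(k))$, and let $\End(N)$ be the universal $k$-algebra acting on $N$ from the right \cite[\S4.7.1]{HA}. Lifts of $N$ to $\RMod(U)$ are algebra maps $U\to\End(N)$. A lift of $N$ to $\cQ$ consists of actions of $A'$ and $B$ on $N$, an $A'$-linear map $N\otimes_BM\to N$, and a homotopy from its restriction along $m$ to the identity. By the tensor--hom adjunction, these data are algebra maps $A'\to\End(N)\leftarrow B$ and a map of pointed bimodules $M\to\End(N)$. So the two spaces of lifts agree.

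As this holds for all $n$ and $N$, the functor $\RMod(U)\to\cQ$ is an equivalence. It commutes with the restriction functors, hence with their left adjoints. Passing to endomorphisms of the rank one free module gives $U\simeq A'\odot_A^MB$ under $A'$ and $B$.
\end{proof}

Suppose that $M=B\otimes_{A_0}A'$. Then a pointed bimodule map $M\to R$ is an identification of the two left $A_0$-actions on the right $R$-module $R$. This is a homotopy between the two algebra maps $A_0\to R$. So Theorem~\ref{ThmC} contains \cite[Theorem B]{LT}.

\section{Examples and Applications}

\subsection{Isomorphism conjectures}

\begin{proof}[Proof of Theorem~\ref{ThmD}]
Finite subgroups have non-empty convex fixed sets in $X$, so $\underline EG\times X$ is a model for $\underline EG$. Its assembly map factors as
\[
\KH^G(\underline EG\times X;\cC)\longrightarrow\KH^G(X;\cC)\longrightarrow\KH(\cC_{hG}).
\]
With an orbit $G/L$ in place of $X$, the first map is the assembly map of $L$ for $\underline EL$. So the first map is an equivalence by the hypothesis and induction over cells. This is the transitivity principle of \cite[\S2]{BL06}. The second map is an equivalence by Theorem~\ref{ThmB}, since $\KH$ is an $\A^1$-invariant $\Z$-localizing invariant which preserves filtered colimits.
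\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmE}]
By Theorem~\ref{ThmB}, the cofibre in (1) is a retract of $NK(R[G])$. Weibel \cite{We} showed that the $NK$-groups of a ring are $p$-power torsion if $p$ is nilpotent in it, and uniquely $n$-divisible if $n$ is invertible in it. This proves (1). In (2), $X$ is a model for $\underline EG$, so Theorem~\ref{ThmB} applies directly.
\end{proof}

\begin{ex}
Let a group $\Pi$ act on a graph $\Gamma$ whose complete subgraphs have bounded size, and let $L$ be any group. Let $G$ be the semidirect product of $\Pi$ with the graph product of copies of $L$ over $\Gamma$. It acts on the associated right-angled building, which is a finite-dimensional CAT(0) cube complex \cite{Da}. The vertex stabilizers are conjugate to the groups $L^S\rtimes\Pi_S$, where $S$ is a possibly empty complete subgraph. Theorem~\ref{ThmB} computes $E(R[G])$ from the subgroups stabilizing cells, up to a split Nil-term.

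Suppose that $\Gamma$ is connected, that $\Pi$ is transitive on its vertices, and that $L$ and $\Pi$ have Serre's property FA. Then $G$ has property FA, so Waldhausen's theorem gives no decomposition for $G$. Indeed, in a $G$-tree the fixed trees of two adjacent copies of $L$ meet, since these copies commute. The union of the fixed trees of all copies is thus a $\Pi$-invariant tree, and it contains a $\Pi$-fixed point. By transitivity, that point is fixed by every copy of $L$.
\end{ex}

\subsection{Pure diagrams}
A map of $k$-algebras $C\to A$ is a \emph{pure embedding} if it has a $(C,C)$-linear retraction. Call a diagram on $\bar X$ \emph{pure} if every finite convex subcomplex of $X$ can be reduced to points by the recursion of Theorem~\ref{ThmA}(2) using only spans of pure embeddings. For an interval this is the hypothesis of \cite[Theorem C]{LT}.

\begin{cor}
Let $k$ be discrete and let $E$ be $\A^1$-invariant on $k$-algebras. For a pure diagram on a connected, finite-dimensional, non-positively curved cube complex $\bar X$, the map $\colim_\sigma E(A_\sigma)\to E(A_{\bar X})$ is an equivalence.
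\end{cor}

\begin{proof}
For a span of pure embeddings under $C$, the last term in Theorem~\ref{ThmA}(2) is $\cof(E(C)\to E(T_C(M)))$ for some bimodule $M$ \cite[Theorems C and D]{LT}. We use Weibel's trick for graded rings. Multiplication by $t$ on $M$ defines a map $T_C(M)\to T_C(M)[t]$, which is a homotopy from the augmentation to the identity. So this term vanishes, and $\Def(P)=0$ for all $P$ by induction. Now apply Theorem~\ref{ThmA}(1).
\end{proof}

\end{document}
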